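\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.6in,9in]}{geometry}
\allowdisplaybreaks
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\st}{\le_{\mathrm{st}}}
\newcommand{\icx}{\le_{\mathrm{icx}}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf On the Delay in General Fork-Join Networks and Its Control}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When jobs pass through a network one step at a time, product-form theory gives their mean delay explicitly. No such formula is known when jobs fork into parallel tasks that must later be joined. A common substitute is the PERT approximation, which is the length of the longest path in the task graph when the tasks are given independent $M/M/1$ sojourn times.

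We prove that in every acyclic fork-join network with one job type, Poisson arrivals and exponential servers, the steady-state delay is stochastically smaller than its PERT approximation, and its mean is at least half the PERT mean. This determines the optimal mean delay within a factor of two for all task graphs, service rates and loads, and both constants are sharp. With several job types, first-come-first-served scheduling can exceed the PERT approximation by an unbounded factor. We construct a decentralized policy, for arbitrary task graphs and arbitrary sharing of servers, under which every type satisfies an explicit bound of PERT form that does not depend on the size of the rest of the network. If the servers have equal speeds and no job visits a server twice, the bound is twice the PERT mean plus a term of lower order in heavy traffic.

\medskip\noindent{\small{\bf Keywords}: Fork-join processing network; Delay bounds; Stochastic ordering; Burke's theorem; Scheduling control.}
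\end{abstract}

\section{Introduction}

The treatment of an emergency patient, a query to a data center and an engineering project all consist of tasks, some of which can proceed side by side while others must wait for their predecessors \cite{adler,OW,thomasian}. A fork-join network models a stream of such jobs competing for servers. If the tasks of each job form a single line, arrivals are Poisson and servers are exponential, then the theory of Jackson \cite{jackson} and Kelly \cite{kelly} tells a manager what delay to expect: add up the mean $M/M/1$ sojourn times along the route. One fork is enough to invalidate this formula.

\"Ozkan and Ward \cite{OW} ask how a fork-join network should be scheduled to keep delays small. They find an asymptotically optimal policy for two job types, one shared server and lightly loaded join servers. They leave open the case of heavily loaded queues after the shared server, and the general multi-type networks of Nguyen \cite{nguyen94}. A more basic question lies behind these two. Even with one job type, where first-come-first-served (FCFS) is optimal, how large is the optimal delay?

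Our objective is to answer that question for every task graph at every load, and then to achieve comparable delays when several types share the servers. For a concrete example, suppose that a patient is triaged, then has a blood test and a scan in parallel, and finally sees a physician who needs both results. Patients arrive at rate $\lambda$ and each of the four servers has rate $\mu$. The flow into the last server is not Poisson, and the four sojourn times are dependent. If we nevertheless treat them as independent $M/M/1$ sojourn times $X_1,\ldots,X_4$, the delay becomes $X_1+\max\{X_2,X_3\}+X_4$, which has mean $3.5/(\mu-\lambda)$. For a general graph the same recipe gives the length $L(X)$ of a longest path. We call it the \emph{PERT approximation}.

Our main result, Theorem \ref{thm1}, is that the true steady-state delay $R$ of a single-type network always satisfies
\begin{equation}\label{headline}
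\pr(R>x)\le \pr(L(X)>x)\quad\text{for all }x,\qquad\qquad \tfrac12\,\E L(X)\le \E R\le \E L(X).
\end{equation}
There is no restriction on the number of servers, the graph, the service rates or the loads, apart from stability. The upper bound is attained by a line, and the lower bound is approached by a wide fork in heavy traffic.

With several job types, scheduling becomes essential. Under FCFS, the delay of a type can exceed its PERT approximation by a factor proportional to the number of servers (Proposition \ref{fcfs_bad}). We introduce the \emph{shadow pacing} policy, under which each server divides its time among the types as if there were no precedence constraints. Theorem \ref{thm2} gives every type a delay bound of PERT form under this policy. It allows feedback, task-dependent service rates and bottlenecks in any position. It is a performance guarantee, and we do not claim that the policy is optimal in each individual network.

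There are two keys to the proofs.
\begin{itemize}
\item Burke's theorem describes the output of an $M/M/1$ queue, but after a fork we need the input and the output jointly. We show that this pair meets any system of deadlines at least as often as it would if the queue were replaced by one random delay common to all jobs (Lemma \ref{key}). A common delay leaves all flows Poisson, even after a join, so the servers can be removed one at a time.
\item Under shadow pacing, each type sees a single-type network whose servers have correlated fluctuations. We show that the correlation can be discarded in an upper bound, and then apply Theorem \ref{thm1}.
\end{itemize}

The rest of this section reviews the literature and fixes notation. Section \ref{model} describes the model. Section \ref{pert} states the single-type result, and Section \ref{policy} presents the policy and its guarantee. Sections \ref{proof1} and \ref{proof2} contain the proofs. Section \ref{ext} gives extensions and Section \ref{concl} concludes. The more routine proofs are in the appendix.

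\subsection{Literature Review}

Exact results for fork-join queues are essentially limited to two parallel servers \cite{FH,NT}; see \cite{thomasian} for a survey. For a \emph{single stage} of parallel servers, Nelson and Tantawi \cite{NT} and Baccelli, Makowski and Shwartz \cite{BMS} prove that the sojourn times are associated, so that treating them as independent gives an upper bound. The paper \cite{BMS} also obtains a lower bound by making the arrivals deterministic. These are the one-stage cases of parts (i) and (ii) of Theorem \ref{thm1}. Wang et al.\ \cite{wang} extend the upper bound to jobs that fork to a random subset of one stage of servers.

The closest earlier work on general graphs is by Baccelli, Massey and Towsley \cite{BMT}. They derive the evolution equations and the stability condition of acyclic fork-join networks, and obtain bounds from convex ordering and association. We use their equations, and our lower bound starts from the convexity argument of \cite{BMS,BMT}. The one-stage proof of the upper bound does not carry over, because a downstream sojourn time is not monotone in the primitives, and after a join its law is unknown. Fidler and Jiang \cite{FJ} use network calculus, under weaker distributional assumptions than ours, to bound the delay through $h$ stages of $k$ servers by $O(h\log(hk))$. In heavy traffic, Nguyen \cite{nguyen93,nguyen94} approximates FCFS networks by reflected Brownian motions, whose stationary laws are generally not explicit. The PERT approximation itself is used in project management \cite{azaron}. We know of no earlier proof that it is an upper bound for general graphs, or that it is accurate within a universal factor.

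On the control side, \"Ozkan \cite{ozkan} extends the asymptotic optimality result of \cite{OW} to one layer of parallel shared servers, again with lightly loaded joins. Atar, Mandelbaum and Zviran \cite{AMZ} treat a particular network with feedback. Pedarsani, Walrand and Zhong \cite{PWZ} allow general task graphs, and their criterion is stability. The idea of pacing a shared server comes from \cite{OW}, where the pace is set by a parallel server. Scheduling a real system by following a simulated one also has precedents in communication networks \cite{BSS,SWZ}.

Two of our tools are borrowed. The property of exponential variables used in Lemma \ref{key} is the one behind the local form of Burke's theorem in last-passage percolation \cite{BCS}. The interpolation in Lemma \ref{softmax} is modeled on Chatterjee's proof of the Sudakov--Fernique inequality \cite{chatterjee}.

\subsection{Notation and Terminology}

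We write $x\vee y=\max\{x,y\}$, $x\wedge y=\min\{x,y\}$, $x^+=x\vee0$, $x^-=(-x)^+$ and $H_k=1+1/2+\cdots+1/k$. For a right-continuous function $f$, let $f(s,t]=f(t)-f(s)$ and $f[s,t]=f(t)-f(s-)$. The exponential law with rate $\gamma$ is $\Exp(\gamma)$, and $\xi$, $\xi_v$ denote independent $\Exp(1)$ variables. We write $U\st V$, $U\cx V$ or $U\icx V$ if $\E\phi(U)\le\E\phi(V)$ for all nondecreasing, all convex, or all nondecreasing convex $\phi$, respectively.

We use two standard facts about stable FCFS queues with arrival rate $\lambda$ and $\Exp(\mu)$ service times \cite{asmussen}. With Poisson arrivals, the steady-state sojourn time is $\Exp(\mu-\lambda)$. With equally spaced arrivals, it is $\Exp(\mu z(\lambda/\mu))$, where $z(\rho)$ is the root in $(0,1)$ of $1-z=\e^{-z/\rho}$.

\section{Model Description}\label{model}

There are finitely many servers and job types. A type $j$ job has one task for each vertex of a finite directed acyclic graph with vertex set $\mV_j$, and the sets $\mV_j$ are disjoint. Task $v$ is performed by server $i(v)$. It becomes \emph{ready} when the job has arrived and all of its tasks $u$ with $u\to v$ are complete. A job leaves when all its tasks are complete, and its \emph{delay} is its time in the network. Buffers are infinite. A \emph{path} is a sequence $v_1\to\cdots\to v_k$ with $k\ge1$. For weights $x=(x_v,v\in\mV_j)$, let
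\[
L_j(x):=\max_{v_1\to\cdots\to v_k}\,(x_{v_1}+\cdots+x_{v_k}).
\]
Let $K_j$ be the number of vertices, and $D_j$ the largest number of vertices on a path.

\subsection{Stochastic Primitives}

Type $j$ jobs arrive according to a Poisson process $A_j$ with rate $\lambda_j>0$. Task $v$ needs an $\Exp(\mu_v)$ amount of service. All arrival processes and service times are independent. Let $Z_{ij}$ be the total service that one type $j$ job needs from server $i$. We assume that every load $\rho_i:=\sum_j\lambda_j\E Z_{ij}$ is less than $1$. The map $v\mapsto i(v)$ is arbitrary. Thus a job may return to a server, and two types may visit servers in opposite orders.

\subsection{Scheduling Control and Network Dynamics}

The network is empty at time $0$. An \emph{admissible} policy divides the effort of each server among ready tasks. It may preempt, idle and randomize, but it does not know future arrivals or unfinished service times. Let $C_v(t)$ be the number of completions of task $v$ by time $t$, and $N_j(t)$ the number of type $j$ jobs present.

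The policies we analyze can be described by counting processes $S_v$ of \emph{opportunities}. At an opportunity for $v$, the oldest ready $v$-task is completed, and the opportunity is lost if there is none. The processes $S_v$ and $A_j$ have no common jumps. Jobs of the same type do not overtake each other, so for $v\in\mV_j$,
\begin{equation}\label{count}
C_v(t)=\min_{0\le s\le t}\Big\{\Big(A_j(s)\wedge\min_{u\to v}C_u(s)\Big)+S_v(s,t]\Big\}.
\end{equation}
The minimum is attained at the last lost opportunity, or at $0$ if there is none. Since $N_j=\max_{v\in\mV_j}(A_j-C_v)$, iterating \eqref{count} gives
\begin{equation}\label{Nformula}
N_j(t)=\max\ \sum_{l=1}^k (A_j-S_{v_l})(t_{l-1},t_l],
\end{equation}
where the maximum is over paths $v_1\to\cdots\to v_k$ and times $0\le t_0\le\cdots\le t_k=t$.

\subsection{The Objective}

In view of Little's law, we define the mean delay of type $j$ by
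\[
\overline R_j:=\limsup_{t\to\infty}\E N_j(t)/\lambda_j .
\]
If holding a type $j$ job costs $h_j\ge0$ per unit time, the long-run average cost is at most $\sum_jh_j\lambda_j\overline R_j$. We bound each $\overline R_j$ separately, so the results apply to all cost vectors at once.

\section{The Approximating PERT Network}\label{pert}

A \emph{single-type network} has one job type and a separate server for each task. This is the model of \cite{BMT,nguyen93} with exponential primitives. We drop the index $j$ and put $\rho_v=\lambda/\mu_v$.

To construct the steady state under FCFS, number the jobs by $n\le0$. Let $a_0=0$ and $a_{n-1}=a_n-\tau_n$, where the $\tau_n$ are independent $\Exp(\lambda)$ variables. Let $s_{v,n}$ be the service times. Task $v$ of job $n$ becomes ready at time $r_{v,n}$ and is completed at time $d_{v,n}$, where
\begin{equation}\label{rec}
r_{v,n}=a_n\vee\max_{u\to v}d_{u,n},\qquad d_{v,n}=\sup_{m\le n}\Big\{r_{v,m}+\sum_{l=m}^ns_{v,l}\Big\}.
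\end{equation}
The steady-state delay is $R:=\max_vd_{v,0}$. Expanding \eqref{rec},
\begin{equation}\label{Rformula}
R=\sup\Big\{a_{n_0}+\sum_{l=1}^k\ \sum_{n=n_{l-1}}^{n_l}s_{v_l,n}\Big\},
\end{equation}
where the supremum is over paths $v_1\to\cdots\to v_k$ and integers $n_0\le\cdots\le n_k=0$. In an initially empty network, the delays of successive jobs increase stochastically to $R$.

\begin{theorem}\label{thm1}
Consider any single-type network. Let the variables $X_v\sim\Exp(\mu_v-\lambda)$ be independent, and let the variables $Y_v\sim\Exp(\mu_vz(\rho_v))$ be independent. Then
\begin{enumerate}
\item[(i)] $R\st L(X)$;
\item[(ii)] $\frac12L(X)\st L(Y)\icx R$;
\item[(iii)] $\frac12\E L(X)\le\E R\le\E L(X)$, and neither constant can be improved.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{proof1}. The following standard observation, proved in Appendix \ref{app1}, shows that the theorem describes the best achievable mean delay.

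\begin{proposition}\label{fcfs_opt}
In a single-type network, $\overline R\ge\E R$ under every admissible policy, with equality under FCFS.
\end{proposition}

\begin{remark}
The variable $L(X)$ can be sampled in time linear in the size of the graph, however heavy the traffic. Its mean is often explicit. For $h$ consecutive stages, each consisting of $k$ parallel servers of rate $\mu$ followed by a join, Theorem \ref{thm1} gives
\[
\frac{hH_k}{2(\mu-\lambda)}\le\E R\le\frac{hH_k}{\mu-\lambda}\qquad\text{for all $h$, $k$ and $\lambda<\mu$.}
\]
Parts (i) and (ii) also determine $(\E R^q)^{1/q}$ within a factor of two for every $q\ge1$.
\end{remark}

\section{Proposed Policy}\label{policy}

We now allow several types. Call a network \emph{simple} if the service rate depends only on the server and no job has two tasks at the same server. The PERT approximation for type $j$ is then $L_j(X)$, with independent $X_v\sim\Exp(\mu_v(1-\rho_{i(v)}))$. If there are no forks, FCFS gives exactly $\overline R_j=\E L_j(X)$ \cite{kelly}. Forks change this, as we show in Appendix \ref{app2}.

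\begin{proposition}\label{fcfs_bad}
There are constants $c>0$ and $\bar\rho<1$ with the following property. For every $k$, there is a simple feedforward network with $k+1$ servers and loads at most $\bar\rho$ in which some type has $\overline R_j\ge ck\,\E L_j(X)$ under FCFS.
\end{proposition}

In networks that are not simple, FCFS can even be unstable \cite{bramson}. In both situations, congestion at one server distorts the flow into another, and unrelated jobs pay for it. Our policy prevents this by making the division of effort at each server independent of what the other servers do.

\begin{definition}\label{defpol}
\textbf{Shadow Pacing Policy.} Each server keeps a FCFS list, called its \emph{shadow queue}. When a job enters the network, a copy of each of its tasks is added immediately to the shadow queue of the corresponding server, with ties broken in a fixed order. Server $i$ acts as follows.
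\begin{enumerate}
\item If the first item in its shadow queue is a copy of $v$, it gives all its effort to $v$. If the shadow queue is empty, it gives the fraction $\lambda_j/\mu_v$ of its effort to $v$, for every $j$ and every $v\in\mV_j$ with $i(v)=i$.
\item Effort given to $v$ is spent on the oldest ready $v$-task. While there is none, it is spent on a fictitious task with a simulated $\Exp(\mu_v)$ service time.
\item At each completion, real or fictitious, the first item of the shadow queue, if any, is deleted.
\end{enumerate}
\end{definition}

The fractions in step 1 add up to $\rho_i<1$, so the policy is admissible. To state its guarantee, let $\mathcal I_j$ be the set of servers visited by type $j$, and put
\[
\ep_j:=\min_{i\in\mathcal I_j}(1-\rho_i),\qquad
\sigma_j^2:=\max_{i\in\mathcal I_j}\sum_{j'}\lambda_{j'}\E Z_{ij'}^2,\qquad
b_j:=\frac1{\lambda_j}\vee\max_{i\in\mathcal I_j}\max_{j'}\E Z_{ij'} .
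\]
Thus $\sigma_j^2$ is the largest variance per unit time of the work arriving for any of these servers.

\begin{theorem}\label{thm2}
There is a universal constant $C$ such that, in every network of Section \ref{model}, the shadow pacing policy satisfies
\begin{equation}\label{guarantee}
\frac{\E N_j(t)}{\lambda_j}\le\sigma_j^2\;\E L_j\Big(\frac{\xi_v}{1-\rho_{i(v)}},\,v\in\mV_j\Big)+\frac{C\,b_jD_j}{\sqrt{\ep_j}}\log\frac{2K_j}{\ep_j}
\end{equation}
for every type $j$ and every $t\ge0$. In particular, the right side bounds $\overline R_j$.
\end{theorem}

The proof is in Section \ref{proof2}. The first term of \eqref{guarantee} is at least $\sigma_j^2/\ep_j$, so the second is of lower order in heavy traffic. In a simple network with common service rate $\mu$, we have $\sigma_j^2\le2/\mu$, which gives the following.

\begin{corollary}\label{cor_simple}
In a simple network whose servers have equal rates, shadow pacing gives every type
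\[
\overline R_j\le2\,\E L_j(X)+C\,b_jD_j\,\ep_j^{-1/2}\log(2K_j/\ep_j).
\]
\end{corollary}

\begin{remark}
The network might contain only type $j$. Hence, by Theorem \ref{thm1} and Proposition \ref{fcfs_opt}, there is no task graph for which any policy can guarantee a leading constant below $1/2$. In this worst-case sense, the leading term in Corollary \ref{cor_simple} is within a factor of four of the best possible for every task graph.
\end{remark}

\begin{remark}
To implement the policy, a server needs the arrival and service rates of its own tasks, and a notice whenever a job that will need it enters the network. It needs neither the holding costs nor the queue lengths elsewhere.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\subsection{A Deadline Inequality for the $M/M/1$ Queue}

Feed the arrivals $(a_n,n\le0)$ of Section \ref{pert} into a stationary FCFS queue with independent $\Exp(\mu)$ service times $s_n$, where $\mu>\lambda$. Let $d_n$ be the departure times and $x_n=d_n-a_n$ the sojourn times. Then
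\begin{equation}\label{lindley}
x_n=(x_{n-1}-\tau_n)^++s_n .
\end{equation}
Each $x_n$ is an $\Exp(\mu-\lambda)$ variable determined by $(\tau_l,s_l)_{l\le n}$.

\begin{lemma}\label{key}
Let $X\sim\Exp(\mu-\lambda)$ be independent of the arrivals. For all deterministic $\alpha_n,\beta_n\in[-\infty,\infty]$,
\[
\pr\big(a_n\le\alpha_n,\ d_n\le\beta_n\ \text{ for all }n\le0\big)\ \ge\ \pr\big(a_n\le\alpha_n,\ a_n+X\le\beta_n\ \text{ for all }n\le0\big).
\]
\end{lemma}

If every $\alpha_n$ is $+\infty$, the two sides are equal, which is a form of Burke's theorem \cite{burke,reich}.

\begin{proof}
By continuity of probability, it suffices to impose the constraints for $n_*\le n\le0$, where $n_*$ is arbitrary. We interpolate between the two systems. Let $\tau'_n$, $n\le 0$, be $\Exp(\lambda)$ variables, independent of each other and of everything else. For $m\le0$, define \emph{system $m$} as follows. A job $n\ge m$ has its true arrival and departure times $(a_n,d_n)$. A job $n<m$ arrives at time $a_m-(\tau'_{n+1}+\cdots+\tau'_m)$ and departs $x_m$ time units later. Let $q_m$ be the probability that system $m$ satisfies the constraints. Then $q_0$ is the right side of the desired inequality and $q_{n_*}$ is the left side. We show that $q_{m-1}\ge q_m$ for $n_*<m\le0$.

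Condition on $(\tau_l,s_l)_{l>m}$ and $(\tau'_l)_{l<m}$. This fixes $a_n$ for $n\ge m$. It does not affect the four independent variables
\[
x:=x_{m-1},\qquad\tau:=\tau_m,\qquad s:=s_m,\qquad\tau':=\tau'_m .
\]
The jobs $n\ge m$ are identical in systems $m-1$ and $m$. By \eqref{lindley}, their departure times are continuous nondecreasing functions of $x_m$. So their constraints amount to $x_m\le c$, for some $c\in[-\infty,\infty]$.

In both systems, the arrival and departure times of a job $n\le m-1$ are obtained from those of job $m-1$ by subtracting the same fixed number $\tau'_{n+1}+\cdots+\tau'_{m-1}$. So the constraints on these jobs say that job $m-1$ arrives by time $a_m-g$ and departs by time $a_m+h$, where $g,h\in[-\infty,\infty]$ are common to the two systems. Measured from $a_m$, the arrival and departure times of job $m-1$ are $(-\tau,\,x-\tau)$ in system $m-1$, and $(-\tau',\,x_m-\tau')$ in system $m$. Since $(x_m,\tau')$ has the same law as $(x,\tau)$, it remains to prove that
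\begin{equation}\label{onestep}
\pr\big(\tau\ge g,\ x-\tau\le h,\ (x-\tau)^++s\le c\big)\ \ge\ \pr\big(\tau\ge g,\ x-\tau\le h,\ x\le c\big).
\end{equation}

Put $y=x-\tau$ and $w=x\wedge\tau$, so that $x=y^++w$ and $\tau=y^-+w$. By the memoryless property, $w$ is independent of $y$ and is exponential with rate $(\mu-\lambda)+\lambda=\mu$. Thus $y$, $w$ and $s$ are independent, and $w$ and $s$ have the same law. Given a value $y\le h$, the conditional probabilities of the two events in \eqref{onestep} are
\[
\pr(w\ge g-y^-)\,\pr(w\le c-y^+)\qquad\text{and}\qquad\pr(g-y^-\le w\le c-y^+).
\]
The first is at least the second, because an increasing event and a decreasing event of one real random variable are negatively correlated.
\end{proof}

\subsection{The Upper Bound}\label{upper}

Number the vertices $1,\ldots,K$ so that $u\to v$ implies $u<v$. Take the $X_v$ independent of all the primitives. For $0\le k\le K$, define \emph{network $k$} by \eqref{rec}, except that for $v\le k$ the second equation is replaced by
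\[
d_{v,n}=r_{v,n}+X_v\qquad\text{for all }n\le0 .
\]
Let $R_k=\max_vd_{v,0}$ in network $k$. Then $R_0=R$ and $R_K=L(X)$, so it suffices to prove that $R_{k-1}\st R_k$.

Condition on $X_1,\ldots,X_{k-1}$ and on all service times at the vertices $v>k$. In networks $k-1$ and $k$, induction on $v$ shows that $d_{v,n}=a_n+T_v$ for $v<k$, where $T_v$ is a constant that does not depend on $n$. Hence $r_{k,n}=a_n+T$ for a constant $T$. That is, vertex $k$ receives a translate of the Poisson arrival stream, even if it follows a join. Therefore $d_{k,n}=T+o_n$, where
\begin{itemize}
\item in network $k-1$, $(o_n)$ is the departure sequence of a stationary queue with arrivals $(a_n)$ and service times $(s_{k,n})$;
\item in network $k$, $o_n=a_n+X_k$.
\end{itemize}
Now expand \eqref{rec} at the vertices $v>k$. In either network, this expresses the delay of job $0$ as a supremum of countably many terms of the form $a_n+\text{const}$ or $o_n+\text{const}$. The constants are fixed by the conditioning and are the same in both networks. Consequently, the event that this delay is at most $x$ has the form
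\begin{equation}\label{barrier}
\{a_n\le\alpha_n,\ o_n\le\beta_n\ \text{ for all }n\le0\},
\end{equation}
with the same $\alpha_n$ and $\beta_n$ in both networks. The arrivals, the $s_{k,n}$ and $X_k$ are independent of the conditioning variables. Lemma \ref{key} therefore gives $\pr(R_{k-1}\le x)\ge\pr(R_k\le x)$. This proves part (i).

\subsection{The Lower Bound}\label{lower}

Let $R^{\det}$ be given by \eqref{Rformula} with $a_n=n/\lambda$. Each term in \eqref{Rformula} is affine in the arrival times, so $R^{\det}\le\E[R\mid(s_{v,n})]$. By Jensen's inequality,
\begin{equation}\label{jensen}
R^{\det}\icx R .
\end{equation}
Repeat the construction of Section \ref{upper} with $a_n=n/\lambda$, and with $Y_v$ in place of $X_v$. In network $k-1$ we now have $o_n=a_n+y_n$, where each $y_n$ has the law of $Y_k$. In network $k$ we have $o_n=a_n+Y_k$. The constraints $a_n\le\alpha_n$ in \eqref{barrier} are deterministic, and
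\[
\pr(y_n\le\beta_n-a_n\text{ for all }n)\le\inf_n\pr(Y_k\le\beta_n-a_n)=\pr(Y_k\le\beta_n-a_n\text{ for all }n).
\]
So each replacement makes the delay stochastically smaller. Hence $L(Y)\st R^{\det}$, and \eqref{jensen} gives $L(Y)\icx R$.

The equation for $z=z(\rho)$ can be written as
\begin{equation}\label{zeq}
\frac1\rho=\sum_{m\ge0}\frac{z^m}{m+1}.
\end{equation}
Since $m+1\le2^m$, the right side is at least $1/(1-z/2)$, so $z\le2(1-\rho)$. Thus $X_v/2\st Y_v$ for each $v$. This proves part (ii) and the inequalities in part (iii).

\subsection{Sharpness of the Constants}

If the graph is a line, the sojourn times of a job are independent $\Exp(\mu_v-\lambda)$ variables \cite{reich}, so $R$ has the law of $L(X)$.

Next take $k$ parallel servers with rate $1$, so that $\E L(X)=H_k/(1-\lambda)$. Fix $\lambda'\in(\lambda,1)$. By \eqref{Rformula},
\[
R\le\sup_{n\le0}\,(a_n-n/\lambda')+\max_v\,\sup_{n\le0}\Big\{n/\lambda'+\sum_{l=n}^0s_{v,l}\Big\}.
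\]
The first term is the maximum of a random walk with negative drift and steps bounded above. Its mean is finite and does not depend on $k$. The second term is the maximum of $k$ independent $\Exp(z(\lambda'))$ variables. Letting $k\to\infty$ and then $\lambda'\downarrow\lambda$ gives
\[
\limsup_{k\to\infty}\frac{\E R}{\E L(X)}\le\frac{1-\lambda}{z(\lambda)}.
\]
By \eqref{zeq}, the right side tends to $1/2$ as $\lambda\uparrow1$. This completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

Fix a type $j$ and drop it from the notation. Both sides of \eqref{guarantee} are measured in units of time, so we may assume that $b=1$. In particular, $\lambda\ge1$. For $v\in\mV$, write $\rho_v=\rho_{i(v)}$ and $\ep_v=1-\rho_v$. Put $\delta:=\sqrt\ep/2$.

\subsection{Reduction to the Total Work at Each Server}

Every completion of a real or fictitious $v$-task is an opportunity for $v$. Opportunities occur at rate $\mu_v$ times the effort given to $v$, whatever the contents of the real buffers. Hence the shadow queues and the opportunities evolve autonomously, and can be constructed as follows. Give each copy of each task $u$, of any type, an independent $\Exp(\mu_u)$ amount of work, and run every shadow queue as a FCFS queue at unit speed. For the shadow queue of server $i(v)$, let $\Gamma_v(t)$ be the work that has arrived by time $t$, $W_v(t)$ the unfinished work, $I_v(t)$ the cumulative idle time, and $Q_v(t)$ the number of copies of $v$ present. Then
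\begin{equation}\label{tokens}
S_v(t)=A(t)-Q_v(t)+P_v(I_v(t)),
\end{equation}
where the $P_v$ are Poisson processes with rate $\lambda$, independent of each other and of the shadow queues.

The vector $(\Gamma_v,v\in\mV)$ is a compound Poisson process with nonnegative jumps. Let
\[
\psi_v(\theta):=\sum_{j'}\lambda_{j'}\,\E\big[\e^{\theta Z_{i(v)j'}}-1-\theta Z_{i(v)j'}\big].
\]
Each $Z$ here is a sum of exponential variables with $\E Z\le1$. Minkowski's inequality gives $\E Z^m\le m!\,(\E Z)^m\le m!\,\E Z$. Therefore $\sigma^2\le2$, and
\begin{equation}\label{psi}
\psi_v(\theta)\le2\theta^2,\qquad\psi_v(\theta)\le\tfrac12\sigma^2\theta^2+2|\theta|^3\qquad\text{for }|\theta|\le\tfrac12 .
\end{equation}

Define the netput process $F_v(t):=\Gamma_v(t)-t=W_v(t)-I_v(t)$ and the nonnegative error terms
\begin{align*}
\Delta_v(t)&:=\sup_{0\le u\le I_v(t)}\big\{(1-\delta)u-\lambda^{-1}P_v(I_v(t)-u,I_v(t)]\big\},\\
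e_v(t)&:=|\lambda^{-1}Q_v(t)-W_v(t)|+\delta W_v(t)+\Delta_v(t).
\end{align*}
For $s\le t$, we have $\lambda^{-1}P_v(I_v(s),I_v(t)]\ge(1-\delta)I_v(s,t]-\Delta_v(t)$. We also have $W_v(s,t]-(1-\delta)I_v(s,t]\le(1-\delta)F_v(s,t]+\delta W_v(t)$. Hence \eqref{tokens} gives
\begin{equation}\label{pool}
\lambda^{-1}(A-S_v)(s,t]\le(1-\delta)F_v(s,t]+e_v(s)+e_v(t).
\end{equation}
So, up to the errors, type $j$ feels only the fluctuations of the total work at each server. The next lemma, proved in Appendix \ref{app3}, controls the errors.

\begin{lemma}\label{track}
Let $\eta_v(t):=\sup\{e_v(r)+|F_v(r,t]|:(t-1)^+\le r\le t\}$. For all $t\ge0$ and $x\ge0$,
\[
\pr\big(\eta_v(t)>60x/\sqrt\ep\,\big)\le7\e^{-x}.
\]
\end{lemma}

Fix $t$ and reverse time by setting $M_v(u):=\Gamma_v[t-u,t]-\rho_vu$ for $0\le u\le t$. A \emph{route} $p$ consists of a path $v_1\to\cdots\to v_k$ and integers $m_0,\ldots,m_k$ with $t\ge m_0\ge\cdots\ge m_k=0$. We say that $p$ occupies $v_l$ during $(m_l,m_{l-1}]$, and we put $|p|:=m_0$. There are finitely many routes. For functions $f=(f_v)$ and numbers $\gamma=(\gamma_v)$, write
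\[
f(p):=\sum_{l=1}^kf_{v_l}(m_l,m_{l-1}],\qquad\gamma\cdot p:=\sum_{l=1}^k\gamma_{v_l}(m_{l-1}-m_l).
\]
With $\boldsymbol\ep=(\ep_v)$, we have $\boldsymbol\ep\cdot p\ge\ep|p|$.

Insert \eqref{pool} into \eqref{Nformula}, and round each $t_l$ up to $t-m_l$, where $m_l=\lfloor t-t_l\rfloor$. Almost surely,
\[
\frac{N(t)}\lambda\le\max_p\Big\{(1-\delta)\big(M(p)-\boldsymbol\ep\cdot p\big)+\sum_{l=1}^k\big(\eta_{v_l}(t-m_{l-1})+\eta_{v_l}(t-m_l)\big)\Big\}.
\]
Let $\Theta$ be the maximum of $\big(\sqrt\ep\,\eta_v(t-m)/60-2\log(1+m)\big)^+$ over $v\in\mV$ and integers $0\le m\le t$. By Lemma \ref{track}, $\pr(\Theta>x)\le12K\e^{-x}$, so $\E\Theta\le1+\log(12K)$. The sum of the $\eta$ terms is at most $120D\ep^{-1/2}(\Theta+2\log(1+|p|))$. Since $1/2\le1-\delta\le1$, we obtain
\begin{equation}\label{reduced}
\frac{N(t)}\lambda\le\frac{120D}{\sqrt\ep}\,\Theta+\max_p\{M(p)+c_p\},\qquad c_p:=-\boldsymbol\ep\cdot p+\frac{480D}{\sqrt\ep}\log(1+|p|).
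\end{equation}
Here we used that the last maximum is nonnegative, because $|p|=0$ is allowed.

\subsection{Comparison with Independent Brownian Motions}

The processes $M_v$ are dependent, since one job brings work to many servers. The next lemma removes the dependence. Let $B=(B_v,v\in\mV)$ be independent standard Brownian motions, independent of $M$. Put $\bar\sigma^2:=\sigma^2+4\delta$. For a vector $y$ indexed by the routes, put
\[
\Phi(y):=\delta^{-1}\log\sum_p\e^{\delta y_p}.
\]

\begin{lemma}\label{softmax}
$\E\,\Phi\big((M(p)+c_p)_p\big)\le\E\,\Phi\big((\bar\sigma B(p)+c_p)_p\big)$.
\end{lemma}

\begin{proof}
Both processes have independent increments, so we may replace $M$ by $\bar\sigma B$ on one interval $(m,m+1]$ at a time, conditioning on the other increments. Let $\chi_v$ be the indicator vector of the routes that occupy $v$ during this interval. These vectors have disjoint supports. For a fixed vector $y$, let $\phi(x):=\Phi(y+\sum_vx_v\chi_v)$ for $x\in\R^{\mV}$. It suffices to show that $\E\phi(M(1))\le\E\phi(\bar\sigma B(1))$.

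Fix $x$ and put $\pi_v=\partial_v\phi(x)\in[0,1]$. Then $\partial_v^2\phi(x)=\delta\pi_v(1-\pi_v)$. For a vector $h\ge0$,
\begin{align*}
\delta\big(\phi(x+h)-\phi(x)\big)&=\log\Big(1+\sum_v\pi_v(\e^{\delta h_v}-1)\Big)\le\sum_v\log\big(1+\pi_v(\e^{\delta h_v}-1)\big)\\
&\le\sum_v\Big(\pi_v\delta h_v+\pi_v(1-\pi_v)(\e^{\delta h_v}-1-\delta h_v)\Big).
\end{align*}
The last step holds because the second derivative of $u\mapsto\log(1+\pi(\e^u-1))$ is at most $\pi(1-\pi)\e^u$ for $u\ge0$. Integrate over the L\'evy measure of $M$, which is carried by nonnegative vectors. By \eqref{psi}, the generator $\mathcal L$ of $M$ satisfies
\[
\mathcal L\phi(x)\le\sum_v\pi_v(1-\pi_v)\frac{\psi_v(\delta)}\delta\le\frac{\bar\sigma^2}2\sum_v\partial_v^2\phi(x).
\]
All derivatives of $\phi$ are bounded, so we may differentiate $u\mapsto\E\phi(M(u)+\bar\sigma B(1-u))$ on $(0,1)$. The last inequality shows that the derivative is nonpositive.
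\end{proof}

The Brownian maximum is controlled by Theorem \ref{thm1}.

\begin{lemma}\label{brownian}
For positive numbers $\gamma=(\gamma_v)$, we have $\E\max_p\{B(p)-\gamma\cdot p\}\le\E L(\xi_v/\gamma_v,\,v\in\mV)$.
\end{lemma}

\begin{proof}
For a large integer $r$, consider the single-type network on the same graph with arrival rate $1$ and mean service times $1-\gamma_v/r$. Its service rates exceed the arrival rate by at least $\gamma_v/r$. By \eqref{jensen} and Theorem \ref{thm1}(i), $\E R^{\det}\le r\,\E L(\xi_v/\gamma_v,\,v\in\mV)$. Take $n_l=-r^2m_l$ in \eqref{Rformula} and drop the first term of each inner sum. This gives
\[
\frac{R^{\det}}r\ge\max_p\ \frac1r\sum_{l=1}^k\ \sum_{n=n_{l-1}+1}^{n_l}(s_{v_l,n}-1)\ge0 .
\]
As $r\to\infty$, the maximum converges in law to $\max_p\{B(p)-\gamma\cdot p\}$, by the multivariate central limit theorem. Fatou's lemma completes the proof.
\end{proof}

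\subsection{Completion of the Proof}

There are at most $DK^D(1+m)^{D-1}$ routes with $|p|=m$. So the weights $w_p:=(2K)^D(1+|p|)^{D+1}$ satisfy $\sum_p1/w_p\le1$, and
\[
\max_py_p\le\Phi(y)\le\max_p\{y_p+\delta^{-1}\log w_p\}.
\]
With $g:=484D/\sqrt\ep$, Lemma \ref{softmax} therefore yields
\[
\E\max_p\{M(p)+c_p\}\le\E\max_p\big\{\bar\sigma B(p)-\boldsymbol\ep\cdot p+g\log(1+|p|)\big\}+\frac{2D}{\sqrt\ep}\log(2K).
\]
Since $g\ge\delta\ep$, we have $g\log(1+|p|)\le\delta\ep|p|+g\log(g/(\delta\ep))$. Also, $\delta\ep|p|\le\delta\,\boldsymbol\ep\cdot p$. Apply Lemma \ref{brownian} with $\gamma_v=(1-\delta)\ep_v/\bar\sigma$, and use \eqref{reduced} and $D\le K$. For a universal constant $C'$, this gives
\[
\frac{\E N(t)}\lambda\le\frac{\bar\sigma^2}{1-\delta}\,\E L(\xi_v/\ep_v,\,v\in\mV)+\frac{C'D}{\sqrt\ep}\log\frac{2K}\ep .
\]
Finally, $\bar\sigma^2/(1-\delta)\le\sigma^2+12\delta$, because $\sigma^2\le2$ and $\delta\le1/2$. Moreover, $\E L(\xi_v/\ep_v,\,v\in\mV)\le DH_K/\ep$. Replacing $\bar\sigma^2/(1-\delta)$ by $\sigma^2$ thus costs at most $6D(1+\log K)/\sqrt\ep$. This proves \eqref{guarantee}.\qed

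\section{Extensions}\label{ext}

\subsection{Networks with a Single Shared Server}

In the main network of \cite{OW}, each type visits a private server and then forks, with one branch starting at the shared server. If the two types have the same service rate there, the upper bound of Theorem \ref{thm1} holds with no loss. This remains true whatever private queues follow the shared server, and however heavily they are loaded.

\begin{corollary}
Consider a simple network in which one server is visited by all types and every other server by one type. Suppose that each task graph begins with a line of private tasks, possibly empty, that precedes all other tasks, and that the shared task has no predecessor outside this line. Then under FCFS, the steady-state delay of each type $j$ is stochastically smaller than $L_j(X)$.
\end{corollary}

\begin{proof}
Observe a tagged type $j$ job as it leaves its initial line. Its sojourn times in the line are independent $M/M/1$ sojourn times, and they are independent of the earlier departures from the line, which form a Poisson process \cite[Section 2.2]{kelly}. The other lines produce independent Poisson streams. So we may assume that the lines are empty.

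Number the jobs of all types together by $n\le0$. Their types are independent of the arrival times $a_n$. Condition on the types and on the service times at the private servers. The event that the tagged job has delay at most $x$ then has the form \eqref{barrier}, where $(o_n)$ is the output of the shared server. By Lemma \ref{key}, replacing this server by a common $\Exp(\mu-\sum_{j'}\lambda_{j'})$ delay, where $\mu$ is its rate, makes the delay stochastically larger. Type $j$ now faces network $1$ of Section \ref{upper}, with the shared task as vertex $1$, and the rest of that argument applies.
\end{proof}

\subsection{General Interarrival and Service Times}

Consider a single-type network with mutually independent i.i.d.\ sequences of interarrival times and service times, with means $1/\lambda$ and $1/\mu_v<1/\lambda$. Suppose that for some $\kappa\ge1$,
\begin{equation}\label{kappa}
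\lambda\tau_0-1\cx\kappa(\xi-1),\qquad\mu_vs_{v,0}-1\cx\kappa(\xi-1)\quad\text{for all }v.
\end{equation}
One can take $\kappa=1$ for distributions that are new better than used in expectation, such as Erlang distributions \cite{MS}. Some finite $\kappa$ exists under the exponential moment assumption of \cite{OW}. Indeed, for a nonnegative $U$ with mean $1$, it suffices that $\E(U-1-x)^+\le\kappa\e^{-1-x/\kappa}$ for all $x\ge-1$, and this holds for large $\kappa$ if $U$ has an exponential moment.

\begin{corollary}
Under \eqref{kappa}, $L(Y)\icx R\icx L(X^\kappa)$. Here the $Y_v$ are independent steady-state sojourn times of $D/GI/1$ queues with arrival rate $\lambda$ and the given service laws, and the $X^\kappa_v$ are independent exponential variables with means
\[
\frac{\kappa(\kappa-1+\rho_v)}{\lambda(1-\rho_v)}.
\]
\end{corollary}

\begin{proof}
The proof of $L(Y)\icx R$ in Section \ref{lower} does not use the form of the distributions. For the upper bound, put $c=(\kappa-1)/\lambda$. Since $1/\mu_v+c\ge\kappa/\mu_v$, condition \eqref{kappa} gives $\tau_0\cx(1/\lambda+c)\xi-c$ and $s_{v,0}\cx(1/\mu_v+c)\xi-c$. By \eqref{Rformula}, $R$ is an increasing limit of convex functions of finitely many primitives. Substituting the shifted exponential variables therefore increases $R$ in the order $\icx$. Adding $c$ to every interarrival and service time then increases each term of \eqref{Rformula} by $kc$. The result is an exponential network with means $1/\lambda+c$ and $1/\mu_v+c$, and Theorem \ref{thm1}(i) gives the claim.
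\end{proof}

\subsection{Capacity Allocation}

Suppose that the rates $(\mu_v)$ of a single-type network can be chosen from a convex set, for example subject to a budget. The function
\[
(\mu_v)\longmapsto\E L\Big(\frac{\xi_v}{\mu_v-\lambda},\,v\in\mV\Big)
\]
is convex on $\{\mu_v>\lambda\text{ for all }v\}$, because it is an expectation of maxima of convex functions. By Theorem \ref{thm1}(iii), any minimizer has a true mean delay at most twice the smallest achievable one. For a line with a linear budget, this convex program gives Kleinrock's square-root rule \cite{kleinrock}.

\section{Concluding Remarks}\label{concl}

Forks and joins destroy the product-form formula for the delay. Theorem \ref{thm1} shows that for one job type the formula survives as a stochastic upper bound, and that its mean is never too large by more than a factor of two. For several types, a bound of the same form fails under FCFS and is restored by shadow pacing.

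Theorem \ref{thm2} has three limitations. Its remainder is large for a type that arrives rarely. Its leading term uses the largest variance among the servers that a type visits, which is wasteful when their speeds differ greatly. And a policy tailored to one network and one cost vector, such as those in \cite{ozkan,OW}, can do better in that network. We do not know whether every simple network has a policy with $\overline R_j\le C\,\E L_j(X)$ for all types, with a universal constant $C$ and no remainder. That seems to us the natural next question.

\appendix
\section*{APPENDIX}
\section{Proofs of the Results Stated in the Main Body}

\subsection{Proof of Proposition \ref{fcfs_opt}}\label{app1}

Under an admissible policy, completions of task $v$ occur at rate at most $\mu_v$. By uniformization, they form a subset of the points of a Poisson process $S_v$ with rate $\mu_v$, where $A$ and the $S_v$ are independent. Hence \eqref{count} holds with ``$\le$'' in place of equality. With the same processes, FCFS satisfies \eqref{count} exactly. By induction along the graph, FCFS maximizes every $C_v(t)$. Every policy has $N(t)\ge A(t)-\min_vC_v(t)$, with equality under FCFS, so FCFS minimizes $\E N(t)$. Under FCFS, \eqref{Nformula} shows that $N(t)$ increases stochastically to its steady-state law. The mean of that law is $\lambda\E R$ by Little's law.\qed

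\subsection{Proof of Proposition \ref{fcfs_bad}}\label{app2}

Servers $1,\ldots,k$ have rate $1$. Server $0$ has rate $(1+\zeta)k/2$, where $\zeta\in(0,1)$ is chosen below. The types are as follows.
\begin{itemize}
\item Type $\mathsf a$ arrives at rate $1/4$ and has one task at each of the servers $1,\ldots,k$, in parallel.
\item Type $\mathsf b_i$, $1\le i\le k$, arrives at rate $1/4$ and visits server $i$ and then server $0$.
\item Type $\mathsf c$ arrives at rate $k/4$ and visits only server $0$.
\end{itemize}
The loads are $1/2$ and $1/(1+\zeta)$, and $\E L_{\mathsf c}(X)=2/(\zeta k)$. The network is feedforward, so under FCFS it converges to a steady state. By Fatou's lemma and Little's law, it suffices to bound the steady-state mean delay of type $\mathsf c$ below by a constant independent of $k$.

In steady state, let $\mathcal A$ be the $\sigma$-field generated by all type $\mathsf a$ arrival times. Let $U(t)$ be the number of jobs of types $\mathsf b_1,\ldots,\mathsf b_k$ at servers $1,\ldots,k$, and put $u(t)=\E[U(t)\mid\mathcal A]/k$. The sequence $(u(n))$ is stationary, ergodic and integrable. Its law depends on neither $k$ nor $\zeta$.

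The variable $u(0)$ is unbounded. To see this, fix $T$ and suppose that sufficiently many type $\mathsf a$ jobs arrive in $[-T-1,-T]$, an event of positive probability. With conditional probability at least $1/2$, their work at server $1$ exceeds $T+1$. In that case all type $\mathsf b_1$ jobs arriving in $(-T,0]$ are still at server $1$ at time $0$. So $u(0)\ge T/8$ on this event.

It follows that $\pr(u(0)>u(1))>0$. Otherwise, equality of the means would force $u(0)=u(1)$ almost surely, and $u(0)$ would be constant by ergodicity. Choose $\zeta$ so that $c_0:=\E(u(0)-u(1)-\zeta/2)^+>0$.

Let $Q(t)$ be the number of jobs at server $0$. The sum $U+Q$ increases at the points of a Poisson process with rate $k/2$, and decreases only at points of a Poisson process with rate $(1+\zeta)k/2$. Both processes are independent of $\mathcal A$. Since $Q\ge0$,
\[
\E[Q(1)\mid\mathcal A]\ge k\,\big(u(0)-u(1)-\zeta/2\big)^+ .
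\]
Hence $\E Q\ge c_0k$. Poisson arrivals see time averages, so the mean delay of type $\mathsf c$ is $2(\E Q+1)/((1+\zeta)k)\ge c_0$.\qed

\subsection{Proof of Lemma \ref{track}}\label{app3}

The claim is trivial for $x<1$, so let $x\ge1$. Let $J(u)$ be any of the processes $\Gamma_v(u)-\rho_vu$, $\lambda^{-1}A(u)-u$ and $\lambda^{-1}P_v(u)-u$, or a time shift or time reversal of one of them. By \eqref{psi} and $\lambda\ge1$, the process $\exp(\pm\theta J(u)-2\theta^2u)$ is a supermartingale for $0<\theta\le1/2$. So for each sign,
\begin{equation}\label{ville}
\pr\big(\pm J(u)>2\theta u+x/\theta\ \text{ for some }u\big)\le\e^{-x}.
\end{equation}
Put $H=4x/\ep_v$, $t'=(t-H)^+$ and $y=6x/\sqrt{\ep_v}$. Consider the following events.
\begin{enumerate}
\item[(a)] $W_v(t')\le2x/\ep_v$.
\item[(b)] $|\Gamma_v(t',r]-\rho_v(r-t')|\le y$ and $|\lambda^{-1}A(t',r]-(r-t')|\le y$ for all $r\in[t',t]$.
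\item[(c)] $\Delta_v(t)\le2x/\delta$.
\item[(d)] $\lambda^{-1}P_v((I_v(t)-1)^+,I_v(t)]\le2+2x$.
\end{enumerate}
Apply \eqref{ville} with $\theta=\ep_v/2$, $\sqrt{\ep_v}/2$, $\delta/2$ and $1/2$, respectively. For (a), use $W_v(t')=\sup_{s\le t'}F_v(s,t']$. For (c) and (d), use the independence of $P_v$ and $I_v(t)$. We find that all four events hold with probability at least $1-7\e^{-x}$. Assume that they do, and let $(t-1)^+\le r\le t$.

If $t'>0$, then $r-t'\ge H-1>2x/\ep_v$, so by (a) every copy present at time $t'$ has left the shadow queue by time $r$. This also holds if $t'=0$, since the queue starts empty. Suppose that the shadow queue is nonempty at time $r$. Then its oldest copy arrived at some time $a\in(t',r]$, and the FCFS order gives
\[
A(a,r]\le Q_v(r)\le A[a,r],\qquad\Gamma_v(a,r]\le W_v(r)\le\Gamma_v[a,r].
\]
By (b), $\lambda^{-1}Q_v(r)$ is within $2y$ of $r-a$, and $W_v(r)$ is within $2y$ of $\rho_v(r-a)$. Since $r-a\le H$,
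\[
|\lambda^{-1}Q_v(r)-W_v(r)|\le4y+4x,\qquad\delta W_v(r)\le\delta(H+2y)\le2x/\sqrt\ep+y .
\]
Both bounds are trivial if the shadow queue is empty at time $r$.

Next, $0\le I_v(t)-I_v(r)\le1$, so (c) and (d) give
\[
\Delta_v(r)\le\Delta_v(t)+\lambda^{-1}P_v(I_v(r),I_v(t)]\le4x/\sqrt\ep+4x .
\]
Finally, $|F_v(r,t]|\le2y+1$ by (b). Adding the four bounds and using $y\le6x/\sqrt\ep$, we get $\eta_v(t)\le7y+9x+6x/\sqrt\ep\le57x/\sqrt\ep$.\qed

\end{document}
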